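\documentclass[aps,pra,amsmath,amssymb,onecolumn,notitlepage]{revtex4-1}
\usepackage{bm}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Pf}{\operatorname{Pf}}

\begin{document}

\title{Deep quantum neural networks to simulate many-body systems\\ on an annealer of unknown temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a deep Boltzmann machine with which an ideal thermal annealer finds the ground state energy of the transverse field Ising model on $N$ spins to any accuracy $\delta$ per spin. The network needs no training, and one setting of the couplers works at \emph{every} inverse temperature above a threshold of order $\ln(1/\delta)$. For the noncritical chain and the two-dimensional paramagnet it occupies $N\,\mathrm{polylog}(1/\delta)$ chimera qubits. We also prove that depth is necessary. For the ordered chain, any real restricted Boltzmann machine of the same accuracy requires $N\delta^{-\gamma}$ unit couplers, with $\gamma>0$. Its cost is thus exponential in the number of correct digits, while that of the deep network is polynomial.
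\end{abstract}

\maketitle

\section{Introduction}

Neural networks are among the most flexible variational descriptions of quantum matter~\cite{CT}. Using them requires many samples, which makes it attractive to delegate sampling to a physical device. Gardas, Rams and Dziarmaga~\cite{GRD} did so by training a restricted Boltzmann machine (RBM) for the transverse field Ising model on D-Wave annealers. They used $N^2/2$ qubits for $N\le64$ spins, adjusted an estimate of the unknown temperature by trial, and reached relative energy errors of $10^{-3}$--$10^{-2}$. The extension to deep machines was left open.

Sparse and deep machines have since been trained for probabilistic hardware~\cite{Chow}, with empirical evidence of accuracy. Two explicit constructions of deep machines for ground states are also known. That of Gao and Duan~\cite{GD} has a logarithmic dependence on the error, but uses complex weights and has size cubic in $N$ for a gapped lattice model. That of Carleo, Nomura and Imada~\cite{CNI} has real weights for the Ising model and rests on the Trotter formula. Its size is therefore a power of the inverse error, and positive product formulas cannot exceed second order~\cite{Suzuki}. Moreover, programming its weights requires knowing the temperature of the device.

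Less is known about what an RBM \emph{cannot} do. The standard lower bounds concern specially designed states or distributions~\cite{GD,Martens}. There are also general criteria for efficient representation~\cite{Pan,Yang,Paul,Reinhart}. To our knowledge, none of these decides whether the RBM energy of the Ising chain can converge exponentially with the size of the network.

In this work we address both issues. First, we build a real, local, deep machine whose size per spin and per unit of imaginary time is polylogarithmic in the system size and the inverse error. Its probabilities arise from \emph{counting} degenerate ground states, so the temperature drops out. Second, we prove that no RBM with bounded couplers can match it on the chain with $0<h<1$. This range includes the value $h=0.5$ studied in Ref.~\cite{GRD}. The results are analytical and are collected in Sec.~\ref{sec:results}.

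\section{Preliminaries}

\subsection{Quantum neural states}

Consider a $d$-dimensional rectangular lattice of $N$ sites, open or periodic, and
\begin{equation}\label{eq:H}
H=-h\sum_i X_i-\sum_{\langle i,j\rangle}K_{ij}Z_iZ_j,\qquad h>0,\quad |K_{ij}|\le1,
\end{equation}
where $X_i,Z_i$ are Pauli operators. The ground state energy is $E_0$. We call the case $K_{ij}=1$ the \emph{ferromagnet} and denote its critical field by $h_c$.

A Boltzmann machine is a real quadratic function $\phi(\bm v,\bm u)$ of visible and hidden binary neurons. Following Ref.~\cite{GRD}, it defines the wave function $\Psi(\bm v)\propto[\sum_{\bm u}e^{-\phi(\bm v,\bm u)}]^{1/2}$ in the $Z$ basis. In a deep machine the hidden neurons may interact. In an RBM only visible--hidden couplings are allowed, and
\begin{equation}\label{eq:rbm}
2\ln\Psi(\bm v)=\mathrm{const}+\bm a\cdot\bm v+\sum_j\ln\cosh(b_j+\bm W_j\cdot\bm v).
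\end{equation}
We measure its size by the number of couplers of strength at most one needed to build it,
\begin{equation}\label{eq:cost}
\mathcal C=\sum_{i,j}\lceil|W_{ji}|\rceil .
\end{equation}
The same sum over all couplings defines $\mathcal C$ for a deep machine. Below, $c$ and $C$ are positive constants that depend only on $h$ and $d$ and may change from line to line.

\subsection{Annealer as a sampler}

We adopt the model of Ref.~\cite{GRD}. The user sets couplers and biases $|J_{kl}|,|B_k|\le1$ on a chimera graph. Each read returns an independent sample from
\begin{equation}\label{eq:gibbs}
\pi_\beta(\bm\sigma)\propto\exp\Big[\beta\sum_kB_k\sigma_k+\beta\sum_{(k,l)}J_{kl}\sigma_k\sigma_l\Big],
\end{equation}
with $\beta$ unknown. We use one horizontal and one vertical qubit of each unit cell. These form horizontal and vertical lines, with a coupler wherever two lines cross.

\section{A deep network without training}\label{sec:deep}

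\subsection{Worldlines}

Let $\ket{+}$ be the uniform superposition, $\tau\ge1$ an integer, and $\ket{\psi_\tau}=e^{-\tau H}\ket+$. For a sequence $\bm s=(\bm s_0,\dots,\bm s_{2\tau})$ of spin configurations, define the probability
\begin{equation}\label{eq:path}
\mathcal P(\bm s)\propto\prod_{t=0}^{2\tau-1}\bra{\bm s_{t+1}}e^{-H}\ket{\bm s_t}.
\end{equation}
The middle slice $\bm v=\bm s_\tau$ has distribution proportional to $\psi_\tau(\bm v)^2$. It will be the visible layer.

We phrase the standard continuous time representation~\cite{RK,BG} as a set of tests. A \emph{cell} is a site or a bond together with an interval $[t,t+1]$. There are $n_c\le2\tau(d+1)N$ cells, and they carry independent Poisson processes.
\begin{itemize}
\item A site cell has rate $h$. Its worldline $z_i$ starts at $s_{t,i}$ and flips at each Poisson point. Its test is passed if the worldline ends at $s_{t+1,i}$.
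\item A bond cell has rate $2|K_{ij}|$. Its test is passed if $K_{ij}z_iz_j>0$ at each of its Poisson points.
\end{itemize}
Given the worldlines, a bond test is passed with probability $\exp\int_t^{t+1}(K_{ij}z_iz_j-|K_{ij}|)\,dt'$. The Feynman--Kac formula therefore gives
\begin{equation}
\mathcal P(\bm s)\propto \mathcal Z(\bm s):=\Pr(\text{all tests are passed}).
\end{equation}

A test \emph{involves} its own cell and, for a bond, the two adjacent site cells. For a set $F$ of cells, let $\mathcal Z_F(\bm s)$ be the probability of passing all tests that involve no cell of $F$. Then
\begin{equation}\label{eq:repair}
\mathcal Z_F(\bm s)\le C^{|F|}\mathcal Z(\bm s)\qquad\text{for every }\bm s.
\end{equation}
Indeed, the omitted tests belong to the site cells in $F$ and to at most $2d|F|$ bond cells. None of these cells is involved in a retained test. The omitted tests are all passed if each such site cell has the right parity and each such bond cell is empty. These events are independent, with probabilities at least $(1-e^{-2h})/2$ and $e^{-2}$, respectively.

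The probability $\mathcal Z$ is exponentially small in $N\tau$. Equation~(\ref{eq:repair}) is what prevents rare local errors from overwhelming it.

\subsection{Sampling}

Generate the process in a cell from independent uniform variables $U,t_1,t_2,\ldots\in[0,1]$. The point $t_k$ is present if $U<q_k$, where $q_k$ is the Poisson probability of at least $k$ points. The \emph{digital} version keeps only $U,t_1,\dots,t_m$, and truncates these numbers and the $q_k$ to $m$ bits.

Call a cell \emph{bad} if $U<q_{m+1}$, or if $U$ shares its first $m$ bits with one of $q_1,\dots,q_m$. Call a bond cell bad also if one of its $m$ times shares its first $m$ bits with one of the $2m$ times of the adjacent site cells. A test involving no bad cell has the same outcome in both versions. Site cells are bad independently, and so are bond cells once the site variables are fixed. Hence
\begin{equation}\label{eq:bad}
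\Pr(\text{all cells of $F$ are bad})\le\eta^{|F|},\qquad\eta=Cm^22^{-m}.
\end{equation}

A digital test needs $O(m^2)$ comparisons of $m$-bit numbers, followed by parities and conjunctions. Each cell is thus a circuit of at most $n_g=O(m^3)$ AND, NOT and COPY gates. Using trees of COPY gates, we let every variable enter a bounded number of gates.

We turn this circuit into an energy function by the usual spin logic~\cite{Biamonte}. Introduce a neuron for each spin in $\bm s$, each random bit and each gate output. In $0/1$ variables, with output $z$, the three gates receive the penalties
\begin{equation}
xy-2(x+y)z+3z,\qquad (x+z-1)^2,\qquad (x-z)^2 .
\end{equation}
The output $z$ of each test receives the further penalty $1-z$. Every penalty is either zero or at least one, and in the latter case we speak of a \emph{fault}. Let $\mathcal E$ be the sum of all penalties. The machine is $\phi=\beta\mathcal E$.

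Let $\mathcal Z^\beta(\bm s)$ be $e^{-\beta\mathcal E}$ summed over the gate outputs and averaged over the random bits. It is proportional to the marginal probability of $\bm s$. We now compare it with $\mathcal Z(\bm s)$.

For an upper bound, note that the spins, the random bits and the set of faults determine all neurons. Let $F_1$ be the set of cells containing a fault, and $F_2$ the set of the other bad cells. Summing over the faults gives at most a factor
\[
\eta'=(1+e^{-\beta})^{n_g+1}-1
\]
for each cell of $F_1$. Let $F$ consist of $F_1$, $F_2$ and the site cells adjacent to bond cells of $F_2$. All exact tests involving no cell of $F$ must be passed. This event is independent of the cells of $F_2$ being bad. As $|F|\le|F_1|+3|F_2|$, Eqs.~(\ref{eq:repair}) and~(\ref{eq:bad}) bound the contribution of $(F_1,F_2)$ by $(C\eta')^{|F_1|}(C\eta)^{|F_2|}\mathcal Z(\bm s)$.

For a lower bound, keep only the event that all exact tests are passed and no cell is bad, on which $\mathcal E=0$ is attained. By the same two equations, each cell removes at most $C\eta\mathcal Z(\bm s)$ from $\mathcal Z(\bm s)$. Altogether,
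\begin{equation}\label{eq:compare}
1-C\eta n_c\le\frac{\mathcal Z^\beta(\bm s)}{\mathcal Z(\bm s)}\le[1+C(\eta+\eta')]^{n_c}\qquad\text{for every }\bm s.
\end{equation}
The temperature enters only through $\eta'$, which decreases with $\beta$.

\subsection{Embedding on the chimera graph}\label{sec:embed}

Let $d\le2$. Assign every neuron to a site of its cell. Each site then has at most $q=O(\tau m^3)$ neurons, coupled only to neurons of the same or an adjacent site. Fold each periodic direction, so that the sites get distinct planar coordinates $(I,J)$ and neighbors differ by at most two in each coordinate.

We use a local version of the crossbar embedding~\cite{Choi}. Divide the chip into blocks of $5q\times5q$ unit cells. Neuron $k$ of site $(I,J)$ receives two lines. The horizontal one lies in row $(I\bmod5,k)$ of block row $J$ and spans the block columns $I-2,\dots,I+2$. The vertical one lies in column $(J\bmod 5,k)$ of block column $I$ and spans the block rows $J-2,\dots,J+2$. Joined at their crossing, they form a tree. Different trees are disjoint, and the trees of coupled neurons cross. This takes $n_q=O(Nq^2)$ qubits.

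Read each neuron from one fixed qubit of its tree. Place the biases on these qubits and the couplings at the crossings. The terms of $\mathcal E$ containing a given neuron have total absolute coefficient at most some constant $C_0$. Give each broken link of a tree the penalty $C_0+1$. The physical energy is then at least $\mathcal E$ of the values read plus the number of broken links, and it equals $\mathcal E$ if no link is broken. The values read and the broken links determine all qubits. The embedding therefore multiplies $\mathcal Z^\beta(\bm s)$ by a factor in
\begin{equation}\label{eq:links}
\big[\,1,\ (1+e^{-\beta})^{n_q}\,\big].
\end{equation}
Dividing the energy by a constant brings all couplers and biases into the allowed range. This only rescales $\beta$.

\subsection{Energy}

Let $E(\tau)$ be the energy of $\psi_\tau$. Since $\bra+X_i=\bra+$, the mixed estimator of projector Monte Carlo~\cite{BM} gives
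\begin{equation}\label{eq:readout}
E(\tau)=\frac{\bra+He^{-2\tau H}\ket+}{\bra+e^{-2\tau H}\ket+}=-hN-\sum_{\langle i,j\rangle}K_{ij}\langle s_{0,i}s_{0,j}\rangle_{\mathcal P}.
\end{equation}
The energy is thus read directly from the samples, and no amplitude of the deep machine has to be evaluated. We need three estimates of its convergence:
\begin{equation}\label{eq:conv}
\frac{E(\tau)-E_0}{N}\le
\begin{cases}
(\ln2)/(2\tau)&\text{for any model~(\ref{eq:H})},\\
Ce^{-c\tau}&\text{for the ferromagnetic ring with }h\ne1,\\
Ce^{-c\tau}&\text{for the open ferromagnet with }h>h_c .
\end{cases}
\end{equation}

For the first line, the ground state is nonnegative, so its squared overlap with $\ket+$ is at least $2^{-N}$. Hence $\exp[-2\int_0^\tau E(t)\,dt]=\|\psi_\tau\|^2\ge2^{-N}e^{-2\tau E_0}$. The claim follows because $E(t)$ is nonincreasing.

For the second, the even sector of the ring splits into two-level systems labeled by $k=(2j-1)\pi/N\in(0,\pi)$~\cite{Pfeuty}. Their gaps are $4\epsilon_k$, where
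\[
\epsilon_k=\sqrt{1+h^2-2h\cos k}\ge|1-h|.
\]
In $\ket+$ the ratio of the excited to the ground amplitude has modulus $\tan(\theta_k/2)\le2/\sin\theta_k$, with $\sin\theta_k=\sin k/\epsilon_k$. The excitation probability in $\psi_\tau$ is thus at most
\[
\min\{1,\,Ce^{-8\epsilon_k\tau}/\sin^2k\}\le Ce^{-2|1-h|\tau}(\sin k)^{-1/2},
\]
and $\sum_k(\sin k)^{-1/2}\le CN$.

For the third, we use Theorem 1.1 of Bj\"ornberg and Grimmett~\cite{BG}: for $h>h_c$, the two-point function of the Ising model on $\mathbb Z^d\times\mathbb R$ decays exponentially in space and time. By Griffiths' inequality the same bound holds in every box with free boundaries. Let $\Pr_T$ be the free random-cluster measure on the lattice times $[0,T]$, whose connection probabilities are these two-point functions. For $T'>T=2\tau$,
\begin{equation}
{\Pr}_{T'}[(i,0)\leftrightarrow(j,0)]\le{\Pr}_{T}[(i,0)\leftrightarrow(j,0)]+\sum_y{\Pr}_{T'}[(i,0)\leftrightarrow(y,T)].
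\end{equation}
To see this, condition on the clusters that meet time $T$. If $(i,0)$ is outside them, it lies in a subdomain of the shorter box with free boundaries, where connections are less likely than under $\Pr_T$. The last sum is at most $Ce^{-cT}$. Letting $T'\to\infty$ and using Eq.~(\ref{eq:readout}) completes the proof of Eq.~(\ref{eq:conv}).

\section{Limits of restricted machines}\label{sec:lower}

In this section $H$ is the ferromagnetic ring with $0<h<1$. We show that for any positive state of low energy, a certain linear combination of values of $\ln\Psi$ forms a matrix of high approximate rank. One hidden neuron contributes little to this rank. Bounding a single neuron by polynomial approximation is a familiar step in depth separation arguments~\cite{Daniely}. The main task is to find a matrix of high rank inside the Ising ground state.

\subsection{Domain walls}

Let bond $x$ join spins $x$ and $x+1$. A configuration is specified by $v_1$ and by the even set of bonds carrying a domain wall. A Jordan--Wigner transformation turns the walls into fermions~\cite{LSM,Pfeuty},
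\[
H=\sum_x\big[2c_x^\dagger c_x-1-h(c_x^\dagger-c_x)(c^\dagger_{x+1}+c_{x+1})\big].
\]
They are antiperiodic in the sector $+$, which is even under the global spin flip, and periodic in the odd sector $-$. We keep both, since an RBM need not respect this symmetry.

In each sector $H=E^\pm+\sum_k2\epsilon_k\gamma_k^\dagger\gamma_k$. The Bogoliubov vacuum is $\exp(\frac12\sum R^\pm_{xy}c_x^\dagger c_y^\dagger)\ket0$, with
\[
R^\pm_{xy}=\frac1N\sum_k\vartheta_k\sin k(y-x),\qquad \vartheta_k=\frac{h\sin k}{\epsilon_k+1-h\cos k}.
\]
This vacuum has an even number of walls, so $E^\pm\ge E_0$. Since $\epsilon_k\ge|\sin k|$, we have $|\vartheta_k|\le h$ and $\|R^\pm\|\le h$. The operators $f_x=c_x-\sum_yR^\pm_{xy}c_y^\dagger$ annihilate the vacuum and satisfy
\begin{equation}\label{eq:f}
\sum_xf_x^\dagger f_x=\sum_k(1+\vartheta_k^2)\gamma_k^\dagger\gamma_k\le\frac{H-E_0}{1-h}.
\end{equation}

Poisson summation gives $R^\pm_{xy}=\sum_j(\mp1)^jR(y-x+jN)$, where $R(r)=\frac1{2\pi}\int_{-\pi}^\pi\vartheta_k\sin kr\,dk$. For $r\ge1$, shrinking the contour $|e^{ik}|=1$ onto the cut $[0,h]$ of $\epsilon_k$ yields
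\begin{equation}\label{eq:R}
R(r)=\int_0^h\lambda^r\varrho(\lambda)\,d\lambda,\qquad
\varrho(\lambda)=\frac{2\sqrt{(1-h\lambda)(h/\lambda-1)}}{\pi h(1-\lambda^2)}.
\end{equation}
In particular $0<R(r)\le Ch^r$, and $R(r)h^{-r}r^{3/2}$ has a positive limit as $r\to\infty$.

For a set of integers $A=\{x_1<x_2<\dots\}$, let $\Pf(A)$ be the Pfaffian of the matrix $R(x_j-x_i)$. We put $\Pf(\emptyset)=1$, and $\Pf(A)=0$ for odd $|A|$. Then
\begin{equation}\label{eq:pf}
\Pf(A)=\sum_{j\ge2}(-1)^jR(x_j-x_1)\Pf(A\setminus\{x_1,x_j\}),
\end{equation}
which implies $|\Pf(A)|\le C^{|A|}$.

\subsection{From energy to amplitudes}\label{sec:rigid}

A state with a small error in the energy per spin may be almost orthogonal to the ground state. We therefore argue locally. Take a \emph{core} of $\ell$ consecutive bonds, and add $Q$ bonds on each side to form a \emph{window} in $\{1,\dots,N\}$ of length $\Lambda=\ell+2Q$. For a normalized state $\Psi$, let $\nu$ be the maximum of $\|f_x\Psi\|$ over the window.

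\medskip\noindent\textbf{Lemma 1.} \emph{For every $\kappa>0$ there are $\kappa',\kappa''$ with the following property. If $Q=\lceil\kappa'\ell\rceil$ and $\nu\le e^{-\kappa''\ell}$, there is a configuration $\bm v^\emptyset$ with no walls in the window such that}
\begin{equation}\label{eq:rigid}
\big|\Psi(\bm v^A)/\Psi(\bm v^\emptyset)-\Pf(A)\big|\le e^{-\kappa\ell}
\end{equation}
\emph{for all even subsets $A$ of the core. Here $\bm v^A$ is $\bm v^\emptyset$ with walls inserted at $A$.}

\medskip\noindent\emph{Proof.} Let $\Psi_A$ be the component of $\Psi$ whose walls in the window are exactly $A$. We regard it as a vector indexed by $v_1$ and the outside walls. Order the core fermions first, which changes no sign when $|A|$ is even.

We begin with a lower bound on $\|\Psi_\emptyset\|$. Let $\Pi_Y$ project onto states with no walls in a subset $Y$ of the window. For a bond $x\notin Y$ of the window,
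\[
c_x\Pi_Y\Psi=\Pi_Yf_x\Psi+\sum_{y\notin Y}R^\pm_{xy}c_y^\dagger\,\Pi_Y\Psi .
\]
A linear combination of creation operators has the norm of its coefficient vector, so $\|c_x\Pi_Y\Psi\|\le\nu+h\|\Pi_Y\Psi\|$. Therefore $\|\Pi_{Y\cup\{x\}}\Psi\|\ge(1-h)\|\Pi_Y\Psi\|-\nu$, and by iteration
\begin{equation}\label{eq:empty}
\|\Psi_\emptyset\|\ge(1-h)^\Lambda-\Lambda\nu .
\end{equation}

Next, let $\mu$ be the maximum of $\|\Psi_A\|$ over subsets of the core. The component of $f_{x_1}\Psi$ with walls $A\setminus\{x_1\}$ in the window has norm at most $\nu$. Writing it out shows that the vectors $\Psi_A$ obey the recursion~(\ref{eq:pf}) up to a remainder of norm at most $\nu+Ch^Q\mu$. The second term accounts for the creation operators outside the window and for the replacement of $R^\pm$ by $R$. Creation operators on the padding do not contribute, as the padding is empty. Induction on $|A|$ gives
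\[
\|\Psi_A-\Pf(A)\Psi_\emptyset\|\le C^\ell(\nu+h^Q\mu).
\]
For large $\kappa'$ this implies $\mu\le C^\ell(\|\Psi_\emptyset\|+\nu)$. Choosing first $\kappa'$ and then $\kappa''$ large, and using Eq.~(\ref{eq:empty}), we obtain
\[
\sum_A\|\Psi_A-\Pf(A)\Psi_\emptyset\|^2\le e^{-2\kappa\ell}\|\Psi_\emptyset\|^2 .
\]
The same inequality must hold in at least one coordinate in which $\Psi_\emptyset$ is nonzero. That coordinate defines $\bm v^\emptyset$. \hfill$\square$

\subsection{A matrix of high rank}

When the walls are far apart, the Pfaffian is dominated by a single pairing.

\medskip\noindent\textbf{Lemma 2.} \emph{If all consecutive spacings of $A=\{x_1<\dots<x_{2k}\}$ lie in $[D,3D]$, and $D$ is large, then $\Pf(A)$ is within a factor $e^{\pm\eta_Dk}$ of $\prod_{j=1}^kR(x_{2j}-x_{2j-1})$. Here $\eta_D\to0$ as $D\to\infty$, uniformly in $A$.}

\medskip\noindent\emph{Proof.} Let $z_k$ be the Pfaffian divided by this product. Draw each pairing as a set of arcs, and cut it at the gaps crossed by no arc. The sign factorizes over the resulting blocks, so $z_k=z_{k-1}+\sum_{j=2}^kw_{k,j}z_{k-j}$. Here $w_{k,j}$ is the normalized sum over pairings of the last $2j$ points that cannot be cut.

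Suppose that $n_i$ arcs of such a pairing cross gap $i$. Put $e_i=n_i-1\ge0$ for odd $i$, and $e_i=n_i\ge2$ for even $i$. By Eq.~(\ref{eq:R}), its normalized weight is at most $(CD^{3/2})^jh^{D\sum e_i}$ in modulus. The numbers $n_i$ determine which points open and which close an arc. The point following gap $i$ can close at most $n_i$ different arcs, so at most $\prod n_i\le2^{\sum e_i}$ pairings share these numbers. Summing over the $e_i$ gives $|w_{k,j}|\le\chi^{j-1}$, with $\chi=CD^3h^{2D}$. For $\chi\le1/8$, induction yields $|z_k/z_{k-1}-1|\le\sum_{j\ge2}(2\chi)^{j-1}\le4\chi$. \hfill$\square$

\medskip
For $\bm\xi,\bm\zeta\in\{0,1\}^p$, define the set of walls
\begin{equation}
A(\bm\xi,\bm\zeta)=\bigcup_{k=1}^{p}\Big(1+6D(k-1)+D\,\{0,\ 1+\xi_k,\ 3+\zeta_k,\ 5\}\Big).
\end{equation}
Its extreme points are $1$ and $n=6Dp-D+1$. Note that $\bm\xi$ and $\bm\zeta$ control disjoint sets of spins. Let
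\begin{equation}\label{eq:g}
g(\bm\xi,\bm\zeta)=\frac{\Pf(A\setminus\{1,n\})}{\Pf(A)},\qquad A=A(\bm\xi,\bm\zeta).
\end{equation}
By Lemma 2, the numerator is governed by the spacings $(2+\zeta_k-\xi_k)D$ and $D$. The denominator is governed by $(1+\xi_k)D$ and $(2-\zeta_k)D$. Only the first spacing depends on both labels, and its factor $h^{(2+\zeta_k-\xi_k)D}$ still separates. After a positive rescaling of rows and columns, $g$ therefore becomes a matrix $\tilde g$ whose entries are within a factor $e^{\pm\tilde\eta_Dp}$ of those of $T^{\otimes p}$, where $\tilde\eta_D\to0$ and
\[
T_{\xi\zeta}=(2+\zeta-\xi)^{-3/2},\qquad \det T=2^{-3}-3^{-3/2}\ne0 .
\]
Since $T$ has rank two, its Frobenius norm $\|T\|_F$ exceeds its operator norm $\|T\|$. Both norms are monotone in the entries of a positive matrix. We now fix $D$ so large that
\[
\|\tilde g\|_F^2/\|\tilde g\|^2\ge\big(e^{-4\tilde\eta_D}\|T\|_F^2/\|T\|^2\big)^p\ge e^{cn}.
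\]
A matrix of rank $r$ is at squared Frobenius distance at least $\|\tilde g\|_F^2-r\|\tilde g\|^2$ from $\tilde g$. The rescaling preserves ranks and relative errors. Consequently,
\begin{equation}\label{eq:rank}
|g'-g|\le g/2\ \text{ entrywise}\quad\Longrightarrow\quad\operatorname{rank}g'\ge\tfrac34e^{cn}.
\end{equation}
Lemma 2 also shows that $\Pf(A)\ge C^{-n}$ and $g\ge C^{-n}$.

\subsection{Extracting the matrix from logarithms}

The entries of $g$ are ratios of amplitudes, whereas an RBM is additive in $\ln\Psi$. We connect the two by placing a pair of distant walls as a probe.

Take $y<y'$ in $\{-P-n,\dots,-P-1\}$. Applying Eq.~(\ref{eq:pf}) twice gives
\begin{equation}\label{eq:probe}
\frac{\Pf(A\cup\{y,y'\})}{\Pf(A)}=R(y'-y)+\Delta_{yy'},\qquad \Delta=\mathsf H\,G\,\mathsf H^{\mathsf T}.
\end{equation}
Here $\mathsf H_{yx}=R(x-y)$, with $1\le x\le n$, is a square matrix independent of $A$. The antisymmetric matrix $G$ has entries $\pm\Pf(A\setminus\{x,x'\})/\Pf(A)$ for distinct $x,x'\in A$, and zero otherwise. In particular, $G_{n1}=g(\bm\xi,\bm\zeta)$.

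We have $|\Delta_{yy'}|\le C^nh^{2P}$ and $R(y'-y)\ge C^{-n}$. If $P$ is a large multiple of $n$, then $\Pf(A\cup\{y,y'\})\ge C^{-n}$, and expanding the logarithm gives
\begin{equation}\label{eq:lin}
\Delta_{yy'}=R(y'-y)\ln\frac{\Pf(A\cup\{y,y'\})}{R(y'-y)\Pf(A)}+O(C^nh^{4P}).
\end{equation}

With $y=-P-j$, the entries of $\mathsf H$ are $R(P+j+x)$. By Eq.~(\ref{eq:R}), its quadratic form is $\int_0^h\lambda^{P+2}u(\lambda)^2\varrho(\lambda)\,d\lambda$, where $u$ is the polynomial of degree below $n$ with the given coefficients. Restrict the integral to $[h^{3/2},h^{5/4}]$, where $\varrho\ge c$. The orthonormal Legendre polynomials of this interval with degree below $n$ have coefficients bounded by $C^n$. A unit coefficient vector thus has $\int u^2\ge C^{-n}$ there, and
\[
\|\mathsf H^{-1}\|\le C^nh^{-3P/2}.
\]

Solving Eq.~(\ref{eq:probe}) for $G$ therefore amplifies the error in Eq.~(\ref{eq:lin}) by at most $C^nh^{-3P}$. We obtain
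\begin{equation}\label{eq:extract}
g(\bm\xi,\bm\zeta)=\alpha_0+\sum_\omega\alpha_\omega\ln\Pf\big(A(\bm\xi,\bm\zeta)\cup\omega\big)+O(C^nh^P).
\end{equation}
The sum runs over the empty set and the probe pairs, so it has at most $n^2$ terms. The coefficients do not depend on $\bm\xi$ or $\bm\zeta$, and $|\alpha_\omega|\le C^nh^{-3P}$.

Fix $P/n$ so that the error is below $g/8$. Apply Lemma 1 to a core labeled $\{-P-n,\dots,n\}$, of length $\ell=O(n)$. All Pfaffians in Eq.~(\ref{eq:extract}) are at least $C^{-n}$. For a sufficiently large constant $\kappa$, we may therefore replace them by amplitude ratios at a further cost of $g/8$. Thus any positive state with $\nu\le e^{-\kappa''\ell}$ satisfies, for some constant $\alpha_0'$,
\begin{equation}\label{eq:final}
\Big|\alpha_0'+\sum_\omega\alpha_\omega\ln\Psi\big(\bm v^{A(\bm\xi,\bm\zeta)\cup\omega}\big)-g(\bm\xi,\bm\zeta)\Big|\le\frac{g(\bm\xi,\bm\zeta)}4,\qquad|\alpha_\omega|\le C^n .
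\end{equation}

\section{Results}\label{sec:results}

\noindent\textbf{Theorem 1.} \emph{For any model~(\ref{eq:H}), integer $\tau\ge1$ and $0<\varepsilon<1/2$, there is $m=O(\ln(N\tau/\varepsilon))$ and an explicit machine $\mathcal E$ of bounded degree, with $O(N\tau m^3)$ neurons, such that}
\begin{equation}\label{eq:main}
e^{-\varepsilon}\le\pi_\beta(\bm s)/\mathcal P(\bm s)\le e^{\varepsilon}\qquad\text{for all }\bm s\text{ and all }\beta\ge Cm .
\end{equation}
\emph{In particular, its normalized wave function is within a factor $e^{\pm\varepsilon/2}$ of $\psi_\tau/\|\psi_\tau\|$ on every configuration. For $d\le2$ the same holds on $O(N\tau^2m^6)$ chimera qubits.}

\medskip\noindent\emph{Proof.} Take $m$ to be a large multiple of $\ln(N\tau/\varepsilon)$. For $\beta\ge Cm$, the bounds in Eqs.~(\ref{eq:compare}) and~(\ref{eq:links}) then lie within $e^{\pm\varepsilon/4}$. Normalizing gives Eq.~(\ref{eq:main}), and summing over all slices but the middle one gives the statement about the wave function. \hfill$\square$

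\medskip\noindent\textbf{Corollary.} \emph{Let $0<\delta<1/2$, and let all sides of the lattice be at least $C/\delta$. There is one machine whose wave function has energy at most $E_0+\delta N$ for every $\beta\ge C\ln(1/\delta)$. From $O(\delta^{-2})$ reads it gives $E_0/N$ to within $\delta$, with probability at least $0.99$. Up to constants, its size is at most}
\begin{center}
\begin{tabular}{lcc}
\hline\hline
model & neurons & chimera qubits ($d\le2$)\\
\hline
ferromagnet, $d=1$, $h\neq1$ & $N\ln^4(1/\delta)$ & $N\ln^8(1/\delta)$\\
ferromagnet, any $d$, $h>h_c$ & $N\ln^4(1/\delta)$ & $N\ln^8(1/\delta)$\\
any $K_{ij}$, any $d$, any $h>0$ & $\quad N\delta^{-1}\ln^3(1/\delta)\quad$ & $N\delta^{-2}\ln^6(1/\delta)$\\
\hline\hline
\end{tabular}
\end{center}

\noindent\emph{Proof.} Cut the lattice into open boxes with sides of order $C/\delta$. For the first row, close each segment into a ring. This changes $H$ by at most $\delta N/8$ in norm. Choose $\tau$ so that the right side of Eq.~(\ref{eq:conv}) is at most $\delta/8$, and apply Theorem 1 to each box with $\varepsilon=c\delta$. Then $m=O(\ln(1/\delta))$. In each box, every term $\Psi(\bm v)H_{\bm v\bm v'}\Psi(\bm v')$ is within a factor $e^{\pm\varepsilon}$ of its value for the normalized $\psi_\tau$. The energy per spin thus changes by at most $(h+d)(e^\varepsilon-1)$. The same bound holds for the bias of the estimator~(\ref{eq:readout}). Per spin, that estimator ranges over an interval of length $2d$, so Hoeffding's inequality gives the number of reads. \hfill$\square$

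\medskip\noindent\textbf{Theorem 2.} \emph{For every $0<h<1$ there are $\gamma,\delta_0>0$ such that the following holds for $0<\delta\le\delta_0$ and $N\ge C\ln(1/\delta)$. Every real RBM whose energy on the ferromagnetic ring is at most $E_0+\delta N$ has}
\begin{equation}
\mathcal C\ge N\delta^{-\gamma}.
\end{equation}
\emph{No assumption is made on its biases, connectivity or symmetry.}

\medskip\noindent\emph{Proof.} Place $\lfloor N/\Lambda\rfloor\ge N/(2\Lambda)$ disjoint windows on the ring. By Eq.~(\ref{eq:f}), at least half of them have $\nu^2\le4\Lambda\delta/(1-h)$. Choose the largest $p$ for which this bound implies $\nu\le e^{-\kappa''\ell}$. Then $n$ and $\Lambda$ are of order $\ln(1/\delta)$, and Eq.~(\ref{eq:final}) holds in at least $N/(4\Lambda)$ windows.

Fix one of them. Let $S_j=\sum_i\lceil|W_{ji}|\rceil$, summed over the spins in the interior of the window, and $S=\sum_jS_j$. We bound $S$ from below, and may assume $S\le2^n$.

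For a fixed probe $\omega$, the argument of neuron $j$ has the form $u(\bm\xi)+\theta(\bm\zeta)$, with $|u|\le S_j$ and $\theta$ real. If $S_j=0$, it is constant. Otherwise, consider $u\mapsto\ln\cosh(u+\theta)-\ln\cosh\theta$. This function is analytic in the strip $|\mathrm{Im}\,u|\le1$, where its derivative is bounded uniformly in $\theta$. Bernstein's theorem on Chebyshev approximation~\cite{Tref} gives a polynomial of degree $k$ whose error on $[-S_j,S_j]$ is at most $CS_j^2(1+1/S_j)^{-k}$. For any constant $C_1$, degree $O(nS_j)$ thus suffices for error $C_1^{-n}$. A polynomial of degree $k$ in $u(\bm\xi)$, with coefficients depending on $\bm\zeta$, is a matrix of rank at most $k+1$.

Insert these polynomials into Eqs.~(\ref{eq:rbm}) and~(\ref{eq:final}), with $C_1$ so large that the added error is below $g/4$. The visible biases and the constant terms contribute rank at most two. The resulting matrix is within $g/2$ of $g$ and has rank at most $2+Cn^3S$. Equation~(\ref{eq:rank}) now gives $S\ge e^{cn}$ for large $n$. Summing over the windows, $\mathcal C\ge Ne^{cn}/(4\Lambda)\ge N\delta^{-\gamma}$. \hfill$\square$

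\medskip
The two theorems can be compared in the same units. On the ordered ring, the deep machine at $\beta=C\ln(1/\delta)$ has $\mathcal C=O(N\ln^5(1/\delta))$. For $N<C/\delta$ this follows from Theorem 1 and Eq.~(\ref{eq:conv}) without cutting. Every RBM has $\mathcal C\ge N\delta^{-\gamma}$.

The separation persists on the chip. A physical coupler supplies a weight of at most $\beta$, and a chimera qubit has at most six couplers. An RBM embedded with ferromagnetic chains, as in Ref.~\cite{GRD}, therefore needs at least $N\delta^{-\gamma}/(3\lceil\beta\rceil)$ qubits, however it is trained.

\section{Concluding remarks}

Within the annealer model of Ref.~\cite{GRD}, a deep machine reaches any prescribed energy per spin with a number of qubits linear in $N$. It requires neither training nor an estimate of the temperature. For a given imaginary time, its dependence on the precision is exponentially better than that of the Trotter construction~\cite{CNI}. On the ordered chain it is exponentially better, in the same sense, than any real RBM.

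These statements have limits. They assume that the device samples Eq.~(\ref{eq:gibbs}) with the programmed couplers and is colder than a logarithmic threshold. We do not bound the equilibration time, and we claim no speedup over classical algorithms. The constants are large, so the saving in qubits is asymptotic and does not apply at $N=64$. At critical points, and in the ordered phase for $d\ge2$, we have established only the last row of the table. Theorem 2 concerns real weights and counts their magnitude, and its exponent is not optimized. Extending it to two dimensions and to the critical point remains open.

\end{document}
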